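# UNIVERSALITY OF CRITICAL EXPONENTS FOR GAUSSIAN FREE FIELD PERCOLATION ON HIERARCHICAL GRAPHS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bond percolation driven by the Gaussian free field on the hierarchical graph with volume growth exponent $\alpha$ and Green's function decay exponent $\nu$, for $0<\nu\le 2\alpha/3$, that is, below and at the upper critical dimension. The probability of opening an edge is a monotone function of the field at its endpoints. One such rule gives the exactly solvable metric graph model. Another gives the discrete level sets, for which no exact formula is available. For every rule in a large class containing both, we prove that the transition is continuous and determine the critical exponents $\beta,\gamma,\delta,\Delta,\eta$ and $\nu_c$. They do not depend on the rule, and they equal the values found for the metric graph by Drewitz, Prévost and Rodriguez. This proves the hierarchical version of the universality conjecture for free field percolation.

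## 1. Introduction

Critical exponents of percolation models are expected to depend only on a few large-scale features of the model. Below the upper critical dimension, however, their computation has largely relied on exact solvability, which is destroyed by almost any local change of the model.

Percolation for the Gaussian free field illustrates this well. On a transient graph with conductances $\lambda$, sample the free field $\varphi$ and open each edge with probability

$$1-\exp\{-2\lambda_{x,y}(\varphi_x-a)_+(\varphi_y-a)_+\}.\tag{1.1}$$

This is Lupu's metric graph model [19]. Suppose that balls of radius $r$ have volume of order $r^\alpha$ and that the Green's function decays like $r^{-\nu}$. For $\nu<\alpha/2$, Drewitz, Prévost and Rodriguez [5, 6, 7, 8] obtained the exponents

$$\beta=1,\qquad \gamma=\frac{2\alpha}{\nu}-2,\qquad \delta=\frac{2\alpha}{\nu}-1,\qquad \nu_c=\frac2\nu ,\tag{1.2}$$

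while the critical two-point function decays like the Green's function [19]. On $\mathbb Z^d$, where $(\alpha,\nu)=(d,d-2)$, the one-arm probability is now understood up to the critical dimension six [6, 2, 12], and the scaling limit has been constructed for $d=3,4,5$ [3].

These results rest on identities which hold only for the rule (1.1), notably the formulas for the two-point function and for the law of the cluster capacity. Nevertheless, (1.2) is believed to describe a universality class which also contains the discrete level sets $\{\varphi\ge a\}$. See [5], the predictions of Weinrib and Halperin [22, 23], and the simulations in [4]. For the discrete level sets on $\mathbb Z^d$, sharpness of the transition [9] and the off-critical decay of connectivities [13] are known. To our knowledge, none of the exponents (1.2) has been established for a non-solvable rule below the upper critical dimension. The recent progress on critical Bernoulli percolation [18, 25, 11] relies on inequalities for product measures, which are not available here.

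We prove universality on hierarchical graphs. Fix an integer $N\ge2$ and $\alpha>0$, and put $L=N^{1/\alpha}$. Let $\mathbb H$ be the group of finitely supported sequences $(x_i)_{i\ge1}$ with values in $\mathbb Z/N\mathbb Z$. The *$k$-block* of $x$ is
$$B_k(x)=\{y: y_i=x_i\text{ for all }i>k\},$$
and we write $B_k=B_k(0)$. For $x\neq y$, let $d(x,y)=L^k$, where $k$ is minimal with $y\in B_k(x)$. Thus a ball of radius $r=L^k$ has $r^\alpha$ points. Throughout, we assume that

$$0<\nu\le \tfrac23\alpha.\tag{1.3}$$

Given independent standard Gaussian variables $\zeta_B$ indexed by the blocks, let

$$\varphi_x=\sum_{k\ge0}L^{-\nu k/2}\,\zeta_{B_k(x)} .\tag{1.4}$$

The covariance of $\varphi_x$ and $\varphi_y$ is a constant multiple of $d(x,y)^{-\nu}$. The field $\varphi$ is the Gaussian free field for conductances $\lambda_{x,y}=\sum_{k:\,y\in B_k(x)}\lambda_k$ with $\lambda_k\asymp L^{-(2\alpha-\nu)k}$; see Section 2.

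An *edge rule* consists of two ingredients:

- a sequence $(J_k)_{k\ge1}$ with $cL^{-(2\alpha-\nu)k}\le J_k\le CL^{-(2\alpha-\nu)k}$;
- a nondecreasing function $f:\mathbb R\to[0,\infty)$ which vanishes on $(-\infty,0)$ and satisfies $f(t)\le C(1+t)$ for $t\ge0$.

Conditionally on $\varphi$, each pair $\{x,y\}$ is open at level $a$, independently, with probability

$$1-\exp\{-J_{x,y}\,f(\varphi_x-a)f(\varphi_y-a)\},\qquad J_{x,y}=\sum_{k:\,y\in B_k(x)}J_k .\tag{1.5}$$

The choice $J=\lambda$, $f(t)=\sqrt2\,t_+$ gives (1.1). The choice $f=1_{[0,\infty)}$ gives the discrete level set $\{\varphi\ge a\}$, whose vertices are joined by independent bonds.

Let $\mathcal K^a$ be the cluster of $0$, and set

$$\theta(a)=\mathbb P(|\mathcal K^a|=\infty),\qquad \tau_a(x)=\mathbb P(x\in\mathcal K^a),\qquad a_*=\sup\{a:\theta(a)>0\}.$$

We assume that $a_*>-\infty$. This holds if $f$ is unbounded, and for any $f\not\equiv0$ once $J$ is multiplied by a large constant; see Remark 6.1. Our first result describes the critical point.

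**Theorem 1.1.** *For every edge rule, $a_*<\infty$ and $\theta(a_*)=0$. Moreover,*

$$\mathbb P(|\mathcal K^{a_*}|\ge v)=v^{-\frac{\nu}{2\alpha-\nu}+o(1)}\quad\text{as }v\to\infty,\tag{1.6}$$

$$\tau_{a_*}(x)=d(0,x)^{-\nu+o(1)}\quad\text{as }d(0,x)\to\infty.\tag{1.7}$$

Our second and main result concerns the approach to criticality. For $a>a_*$, define the correlation length as the scale which carries half of the susceptibility:

$$\xi(a)=\min\big\{L^k:\ \mathbb E|\mathcal K^a\cap B_k|\ge\tfrac12\mathbb E|\mathcal K^a|\big\}.$$

**Theorem 1.2.** *For every edge rule and every $p\ge1$, as $\varepsilon\downarrow0$,*

$$\theta(a_*-\varepsilon)=\varepsilon^{1+o(1)},\tag{1.8}$$

$$\mathbb E\big[|\mathcal K^{a_*+\varepsilon}|^p\big]=\varepsilon^{1-p(\frac{2\alpha}\nu-1)+o(1)},\tag{1.9}$$

$$\xi(a_*+\varepsilon)=\varepsilon^{-\frac2\nu+o(1)}.\tag{1.10}$$

Thus all the exponents in (1.2) exist and take the stated values, and the gap exponent is $\Delta=2\alpha/\nu-1$. For instance, $(\alpha,\nu)=(3,1)$ gives $\beta=1$, $\gamma=4$, $\delta=5$, $\eta=0$ and $\nu_c=2$, as for the metric graph of $\mathbb Z^3$. The value of $a_*$ depends on the rule, and the proof never needs to identify it.

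We stress that the conjecture for nearest-neighbor level sets on $\mathbb Z^d$ is not proved here. The hierarchical structure is used in an essential way; see Remark 6.2.

The closest earlier work is that of Hutchcroft on *independent* percolation on $\mathbb H$. He determined the critical two-point function [16] and the critical volume tail [17] up to constants, with the same exponents as in Theorem 1.1. His proofs use the BK inequality, which our model lacks. The near-critical exponents of the independent model are not expected to be given by simple formulas below the upper critical dimension. Theorem 1.2 is an effect of the free field.

We now comment on the proofs. They have two parts.

The first part uses nothing about $\varphi$. We show that in *every* environment the bonds alone force a form of hyperscaling: a block cannot contain many large clusters (Proposition 3.1), and every cluster can be covered efficiently by blocks (Proposition 4.1). The main tool is a pathwise version of the Aizenman–Kesten–Newman argument [1], applied only to bonds between clusters of intermediate size. That argument was brought to long-range percolation in [15]. Continuity follows from a bound on finite clusters which is uniform in the parameter, as in [25].

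The second part turns the covering estimate into matching upper and lower bounds on a derivative in $a$. The upper bound is a Cameron–Martin estimate. The lower bound uses the OSSS inequality [21], introduced to percolation in [10], with a ghost field as in [14]. Muirhead [20] applied this inequality to multiscale decompositions of Gaussian fields. An algorithm which reads every Gaussian variable influencing an explored vertex reveals too much to give sharp exponents. We therefore represent the field through Wilson's multishift coupling [24], in which coarse variables rarely need to be read. The revealment of a block is then bounded by the same covering quantity that governs the Cameron–Martin cost.

The condition (1.3) enters through the inequality $N\le\mu^{3/2}$ in (2.2). It says that the mean-field count of clusters does not deteriorate when one passes to a larger scale.

Section 2 collects notation and an exploration lemma. Sections 3 and 4 contain the counting and covering estimates. Section 5 proves the two differential inequalities, and Section 6 deduces the theorems. Constants $c,C\in(0,\infty)$ may depend on $N,\alpha,\nu$, the edge rule and the level $a_0$ fixed below. Numbered constants keep their values.

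## 2. Preliminaries

Set

$$\sigma=L^{-\nu/2},\qquad \mu=N\sigma,\qquad \kappa=N\sigma^2,\qquad s=\frac{\nu}{2\alpha-\nu}.\tag{2.1}$$

Then $J_k\asymp\mu^{-2k}$, and (1.3) means $s\le\frac12$. We will often use that

$$\mu^s=\sigma^{-1},\qquad \mu^{1-s}=\kappa>1,\qquad \mu^{1+s}=N\le\mu^{3/2},\qquad \sum_{i>j}J_iN^{i-j}\le C_1\mu^{-2j}.\tag{2.2}$$

Let $E_k$ denote averaging over $k$-blocks. The covariance operator of $\varphi$ is $\sum_{k\ge0}\kappa^kE_k$. With $g_k=\sum_{i\le k}\kappa^i$, its inverse is $\sum_{k\ge1}(g_{k-1}^{-1}-g_k^{-1})(I-E_k)$. This justifies the description after (1.4), with $\lambda_k=N^{-k}(g_{k-1}^{-1}-g_k^{-1})$.

We realize (1.5) as follows. For each $k\ge1$ and each pair $\{x,y\}$ in a common $k$-block, take an independent Poisson process of intensity $J_k$ on $(0,\infty)$. Its points are the *bonds of level $k$* on $\{x,y\}$. A bond is *open* if its value is at most $f(\varphi_x-a)f(\varphi_y-a)$. The model is invariant under translations of $\mathbb H$.

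Fix $a_0$ with $\theta(a_0+3)>0$. All estimates below are uniform in $a\ge a_0$.

Most of the work takes place in $B_n$ for large $n$. There we use the truncated weights
$$w_x=f(\varphi_x-a)\wedge n^2,\qquad w(A)=\sum_{x\in A}w_x .$$
We discard all bonds with level above $n$ or value above $n^4$, and call a remaining bond open if its value is at most $w_xw_y$. For $0\le k\le n$, a *$k$-cluster* is a connected component for the open bonds of level at most $k$. It is contained in a $k$-block. We write $\mathcal K_k=\mathcal K_k^a\subset\mathcal K^a$ for the $k$-cluster of $0$.

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability at most $Ce^{-cn^2}$. This property is preserved under intersections of $C^n$ events, which we use without comment. We put

$$m=\lceil\sqrt n\rceil,\qquad \Omega=n^{\sqrt n}=e^{o(n)},$$

and write $X\lesssim Y$ for $X\le\Omega^CY$. Note that $n^C$, $C^m$ and $(n^C)^{n/m}$ are all $\lesssim1$.

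W.o.p. the truncation of the weights has no effect in $B_n$. In that case $\mathcal K_n\ne\mathcal K^a$ requires an open bond of level above $n$ touching $\mathcal K_n$. Since $\mathbb Ef(\varphi_y-a)\le C$, a first moment bound gives, for $v\ge1$,

$$\mathbb P(\mathcal K_n\ne\mathcal K^a,\ |\mathcal K_n|<v)\le Cn^2v\kappa^{-n}.\tag{2.3}$$

Inside $B_k$, changing $a$ by $t\sigma^k$ amounts to shifting $\zeta_{B_k}$ by $t$. By Hölder's inequality, for every set $\mathcal E$ of pairs (cluster, weight) and every $\eta\in(0,1)$,

$$\mathbb P\big((\mathcal K_k^a,w(\mathcal K_k^a))\in\mathcal E\big)\le C(\eta)\,\mathbb P\big((\mathcal K_k^{a'},w(\mathcal K_k^{a'}))\in\mathcal E\big)^{1-\eta}\quad\text{if }|a-a'|\le2\sigma^k.\tag{2.4}$$

In the rest of this section, and in Sections 3 and 4, the w.o.p. statements hold for arbitrary deterministic weights $w_x\in[0,n^2]$, uniformly in the weights. They therefore hold for the weights above.

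**Lemma 2.1.** *Let $0\le j<k\le n$ and condition on the bonds of level at most $j$. Let $r$ be a function from the $j$-clusters to $[0,\rho]$, and put*

$$\Lambda=C_1\mu^{-2j}\max_B\sum_{D\subset B}w(D)r(D),$$

*where $B$ ranges over $j$-blocks and $D$ over $j$-clusters. Fix a $j$-cluster $D_0$ and a family $\mathcal S$ of $j$-clusters. Let $U$ be the union of $D_0$ and the members of $\mathcal S$ which can be reached from $D_0$, through members of $\mathcal S$, by open bonds of level at most $k$. Then, with conditional probability at least $1-e^{-n^2}$,*

$$\sum_{D\subset U,\,D\ne D_0}r(D)\le2\Lambda w(U)+\rho n^2.$$

*Proof.* Process the $j$-clusters of $U$ one at a time. When $D$ is processed, reveal its bonds to the undiscovered members of $\mathcal S$. Each such $D'$ is discovered independently, with probability at most $w(D)w(D')\sum_iJ_i$. Here the sum runs over the $i>j$ for which $D$ and $D'$ lie in a common $i$-block.

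By (2.2) and the inequality $e^t-1\le2t$ on $[0,1]$, the total value $R$ of $r$ on the newly discovered clusters satisfies $\mathbb Ee^{R/\rho}\le e^{2\Lambda w(D)/\rho}$, conditionally on the past. The claim follows from Markov's inequality applied to the resulting supermartingale. ∎

Taking $j=0$ and $r=1$, we find that w.o.p. every $k$-cluster $K$, $k\le n$, satisfies

$$n^{-2}w(K)\le|K|\le n^3(1+w(K)).\tag{2.5}$$

One can also explore a $k$-cluster vertex by vertex. Each vertex then contributes a Poisson number of new bonds with level in $(j,k]$, of mean at most $C_1n^4\kappa^{-j}$. The same argument shows that w.o.p., for all $j<k\le n$ and all $k$-clusters $K$,

$$\#\{\text{bonds, open or not, with level in }(j,k]\text{ touching }K\}\le2C_1n^4\kappa^{-j}|K|+n^2.\tag{2.6}$$

## 3. Counting clusters

For $W\ge1$, let $\mathcal A_k(W)$ be the following event: for all $0<v\le\mu^k$, every $k$-block in $B_n$ contains at most $W(\mu^k/v)^{3/2}$ $k$-clusters of weight at least $v$. The condition is automatic for $v\le1$, because $N^k\le\mu^{3k/2}$.

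**Proposition 3.1.** *There is $C_2\ge1$ such that w.o.p. $\mathcal A_k(\Omega^{C_2})$ occurs for all $k\le n$.*

We first show that on $\mathcal A_j(W)$ the light $j$-clusters are subcritical for all higher bonds.

**Lemma 3.2.** *There is $c_1\in(0,1)$ with the following property. Let $j<n$ and $0<u\le c_1\mu^jW^{-2}$, and condition on bonds of level at most $j$ for which $\mathcal A_j(W)$ occurs. Then w.o.p. every $k$-cluster $K$ with $j<k\le n$ and $w(K)\ge5n^2u$ satisfies*

$$w(K)\le5n^2\sum_{D\subset K:\ w(D)\ge u}w(D),\tag{3.1}$$

*where $D$ ranges over $j$-clusters.*

*Proof.* Call $D$ light if $w(D)<u$. In each $j$-block,

$$\sum_{D\text{ light}}w(D)^2\le\int_0^u2v\,W(\mu^j/v)^{3/2}\,dv=4W\mu^{3j/2}u^{1/2}.$$

Apply Lemma 2.1 with $\mathcal S$ the light clusters, $r(D)=w(D)1\{D\text{ light}\}$ and $\rho=u$. For small $c_1$ we have $\Lambda\le\frac14$. Hence w.o.p. $w(U)\le2w(D_0)+2n^2u$ for every $D_0$.

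If all $j$-clusters of $K$ were light, this would give $w(K)<5n^2u$. So some are not, and $K$ is covered by the sets $U$ attached to those. Summing over them gives (3.1). ∎

*Proof of Proposition 3.1.* Put $W_k=N^m$ for $k<m$, and $W_{j+m}=n^9(W_j+N^m)$. Then $W_k\le(2n^9)^{n/m}N^m\lesssim1$, and $\mathcal A_k(W_k)$ is trivial for $k<m$.

Let $k=j+m\le n$ and $W=W_j$. Condition on bonds of level at most $j$ for which $\mathcal A_j(W)$ occurs. We claim that w.o.p., for every $k$-block $B$ and every integer $v\ge1$,

$$\#\{k\text{-clusters }K\subset B:\ w(K)\ge v\}\le Cn^8N^m\big(1+W(\mu^j/v)^{3/2}\big).\tag{3.2}$$

Since $N^m\mu^{3j/2}\le\mu^{3k/2}$, this implies $\mathcal A_k(W_k)$, and the proposition follows by induction.

Put $u_*=c_1\mu^jW^{-2}$. Suppose first that $v\le5n^2u_*$, and apply Lemma 3.2 with $u=v/(5n^2)$. Each cluster counted in (3.2) then contains a $j$-cluster of weight at least $u$. There are at most $N^mW(\mu^j/u)^{3/2}$ of these in $B$, which proves (3.2).

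Now let $v>5n^2u_*$. Call a $j$-cluster *heavy* if its weight is at least $n\mu^j$, and *medium* if its weight lies in $[u_*,n\mu^j)$. W.o.p. any two heavy clusters in a common $(j+1)$-block are joined by an open bond of level $j+1$. So at most $N^m$ of the $k$-clusters in $B$ contain a heavy cluster.

Let $K_1,\dots,K_q$ be the remaining $k$-clusters in $B$ with weight in $[v,2v)$. There are at most $Cn$ dyadic ranges of weights, so it suffices to prove that

$$q\le Cn^7N^m\big(1+W(\mu^j/v)^{3/2}\big).\tag{3.3}$$

We may assume $q\geq 1$. Let $S$ be the union of the medium clusters, and let $M=\sum_iw(K_i\cap S)$. Lemma 3.2 with $u=u_*$ gives

$$q\le5n^2M/v.\tag{3.4}$$

On $\mathcal A_j(W)$, the weight of $S$ in any $(j+1)$-block is at most

$$N\big(3W\mu^{3j/2}u_*^{-1/2}+nW\mu^j\big)\le CnW^2\mu^j=:b .$$

Write $J=J_{j+1}$. For a union $U$ of $k$-clusters, consider the pairs $\{x,y\}\subset S$ which lie in a common $(j+1)$-block and meet $U$. Let $E(U)$ be the sum of $Jw_xw_y$ over these pairs, so that $E(U)\le Jb\,w(U\cap S)$. Let $H(U)$ be the number of open bonds of level $j+1$ on these pairs, minus $E(U)$.

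If $U$ is the union of the $k$-clusters of given vertices, then exploring $U$ reveals exactly these pairs among those under consideration. By the exponential martingale for Poisson variables, $\mathbb Ee^{tH(U)-t^2E(U)}\le1$ for $|t|\le1$.

Take $t=(Jbv)^{-1/2}$, which is at most $1$ because $Jbv\ge cn^3$. There are at most $N^{n\ell}$ ways of choosing $\ell$ starting vertices. A union bound shows that w.o.p., for every $\ell\ge1$ and every union $U$ of $\ell$ $k$-clusters,

$$|H(U)|\le tJb\,w(U\cap S)+\ell n^2/t.$$

Together with (3.4), this gives

$$\Big|H\Big(\bigcup_iK_i\Big)-\sum_iH(K_i)\Big|\le Cn^4M\sqrt{Jb/v}.\tag{3.5}$$

A pair joining two different clusters $K_i$ carries no open bond of level $j+1$. It is counted twice in $\sum_iH(K_i)$ and once in $H(\bigcup_iK_i)$. All other pairs cancel. So the left side of (3.5) equals

$$\frac J2\sum_{B'}\Big[\Big(\sum_iw(K_i\cap S\cap B')\Big)^2-\sum_iw(K_i\cap S\cap B')^2\Big]\ \ge\ \frac J2\Big(\frac{M^2}{N^m}-2vM\Big).$$

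Here $B'$ ranges over the $(j+1)$-blocks in $B$, and we used the Cauchy–Schwarz inequality and $w(K_i)<2v$. It follows that

$$M\le N^m\big(2v+Cn^5W\mu^{3j/2}v^{-1/2}\big).$$

Now (3.4) yields (3.3). ∎

From now on we fix

$$W=\Omega^{C_2},\qquad u_j=c_1\mu^jW^{-2}.\tag{3.6}$$

The exponent $3/2$ can now be replaced by the sharp exponent $1+s$.

**Corollary 3.3.** *W.o.p., for all $k\le n$ and $1\le v\le\mu^k$, the number of $k$-clusters with at least $v$ vertices in any $k$-block is $\lesssim N^kv^{-1-s}$.*

*Proof.* By (2.5), it suffices to count clusters of weight at least $v$, for integer $v$. Let $j$ be minimal with $u_j\ge v$, so that $v\le\mu^j\lesssim v$.

If $j\ge k$, Proposition 3.1 shows that the count is $\lesssim1$, and $N^kv^{-1-s}\ge1$. If $j<k$, then by Lemma 3.2 each such cluster contains a $j$-cluster of weight at least $v/(5n^2)$. By Proposition 3.1 there are $\lesssim1$ of these per $j$-block. Finally, $N^{k-j}\le N^kv^{-1-s}$. ∎

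Translation invariance now gives $\mathbb P(v\le|\mathcal K_n|<2v)\lesssim v^{-s}$ for $1\le v\le\mu^n$. Hence

$$\mathbb E\big[|\mathcal K_n|^p;\ |\mathcal K_n|<v\big]\lesssim v^{p-s}\qquad\text{for } p\in\{s,1\},\ v\le\mu^n.\tag{3.7}$$

Take $n=\lceil C\log v\rceil$, use (2.3), and sum over dyadic ranges of $v$. This gives, uniformly in $a\ge a_0$,

$$\mathbb P(v\le|\mathcal K^a|<\infty)\le v^{-s+o(1)}.\tag{3.8}$$

## 4. Covering clusters

For $A\subset B_n$ and $\ell\le n$, define the Hausdorff content

$$\mathcal H_\ell(A)=\min\sum_i\sigma^{-k_i},$$

where the minimum is over covers of $A$ by blocks of levels $k_i\le\ell$. It is subadditive in $A$ and nonincreasing in $\ell$.

For a $k$-cluster $K$, let $\overline K$ consist of $K$ and the endpoints of all bonds of level at most $k$, open or not, which touch $K$.

**Proposition 4.1.** *W.o.p., for all $\ell\le n$ and all $n$-clusters $K$,*

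$$\mathcal H_\ell(\overline K)\lesssim|K|^s+\kappa^{-\ell}|K|.\tag{4.1}$$

*Proof.* Let $j<k\le n$ and $0<y\le\mu^j$. Apply Lemma 2.1 with $\mathcal S$ the family of all $j$-clusters and $r(D)=|D|^s1\{|D|\le y\}$. It suffices to consider integer $y$. By Corollary 3.3, $\Lambda\lesssim\mu^{-2j}N^j=\kappa^{-j}$.

Hence there is $A$ with $1\le A\lesssim1$ such that w.o.p., for all such $j,k,y$ and all $k$-clusters $K$,

$$\sum_{D\subset K,\,|D|\le y}|D|^s\le A\kappa^{-j}|K|+2n^2y^s,\tag{4.2}$$

where $D$ ranges over $j$-clusters. We may also assume that the count in (2.6) is at most $A\kappa^{-j}|K|+n^2$.

Each $\overline D$ lies in one $j$-block. Every other point of $\overline K$ is an endpoint of a bond counted in (2.6). Therefore

$$\mathcal H_j(\overline K)\le\sigma^{-j}\#\{D\subset K:|D|>y\}+\sum_{D\subset K,\,|D|\le y}\mathcal H_j(\overline D)+A\kappa^{-j}|K|+n^2.\tag{4.3}$$

We show by induction on $k$ that every $k$-cluster satisfies

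$$\mathcal H_k(\overline K)\le A'|K|^s,\qquad A'=CA(8n^2)^{1/s}.\tag{4.4}$$

The case $k=0$ is clear. For $k\ge1$, let $j$ be minimal with $A\kappa^{-j}|K|\le|K|^s/4$. Then $|K|\le\mu^j$. Since $s\le\frac12$, we also have $\sigma^{-j}\le CA|K|^s$.

If $j\ge k$, we cover $\overline K$ by one $k$-block. If $j<k$, we take $y=(8n^2)^{-1/s}|K|$. The right side of (4.2) is then at most $|K|^s/2$. By (4.3) and the induction hypothesis,

$$\mathcal H_k(\overline K)\le CA(8n^2)^{1/s}|K|^s+\tfrac12A'|K|^s+|K|^s+n^2 .$$

This proves (4.4) if the constant in $A'$ is large enough.

For $\ell=n$, (4.1) follows from (4.4). For $\ell<n$, apply (4.2)–(4.4) with $j=\ell$ and $y=|K|\wedge\mu^\ell$. The first term of (4.3) is then at most $\sigma^{-\ell}\mu^{-\ell}|K|=\kappa^{-\ell}|K|$. ∎

## 5. Differential inequalities

Fix $2\le v\le\mu^n$, and put

$$X=1\{|\mathcal K_n|\ge v\},\qquad F(a)=\mathbb E X.$$

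The variable $X$ is a nondecreasing function of $\varphi$. Since $\varphi|_{B_n}$ is a nondegenerate Gaussian vector, $F$ is smooth and

$$|F'(a)|=\sum_{x\in B_n}I_x,\qquad I_x=\frac{d}{dt}\Big|_{t=0}\mathbb E\,X(\varphi+t1_x)\ge0.$$

**Proposition 5.1.** *One has $|F'(a)|\lesssim1$.*

*Proof.* Condition on the bonds and fix $S\ni0$. The event $\{\mathcal K_n=S\}$ depends on the field only through its values on the set $\overline S$, which consists of $S$ and the endpoints of the bonds touching $S$.

Take an optimal cover of $\overline S$ by disjoint blocks $B^i$ of levels $k_i$. On $\overline S$, raising $a$ by $t$ has the same effect as lowering each $\zeta_{B^i}$ by $t\sigma^{-k_i}$. Thus

$$\frac d{da}\mathbb P(\mathcal K_n=S\mid\text{bonds})=-\sum_i\sigma^{-k_i}\,\mathbb E[\zeta_{B^i};\ \mathcal K_n=S\mid\text{bonds}].$$

Summing over $|S|<v$ gives

$$|F'(a)|\le\mathbb E\Big[\max_{B\subset B_n}|\zeta_B|\ \mathcal H_n(\overline{\mathcal K_n});\ |\mathcal K_n|<v\Big].$$

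W.o.p. the maximum is at most $n$ and, by (4.1), $\mathcal H_n(\overline{\mathcal K_n})\lesssim|\mathcal K_n|^s$ when $|\mathcal K_n|<v$. The exceptional event contributes $o(1)$, because $\mathcal H_n\le\sigma^{-n}$ always. We conclude by (3.7). ∎

The next result shows that this bound is sharp as soon as $F$ is of order $v^{-s}$ or larger.

**Proposition 5.2.** *There is $C_3$ such that, whenever $F(a)+\Omega^{C_3}v^{-s}\le\frac14$,*

$$F(a)\le\Omega^C\big(F(a)+v^{-s}\big)|F'(a)|+Ce^{-cn^2}.\tag{5.1}$$

We use the two-function OSSS inequality [21], whose proof applies to any finite product of probability spaces. Let $X,Y$ be $\{0,1\}$-valued functions of independent variables, and suppose that $Y$ is computed by an algorithm which reads the variables one at a time. Then

$$|\mathrm{Cov}(X,Y)|\le\sum_i\delta_i\,\mathrm{Inf}_i.\tag{5.2}$$

Here $\delta_i$ is the probability that the algorithm reads variable $i$, and $\mathrm{Inf}_i$ is the probability that resampling this variable changes $X$.

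*Proof of Proposition 5.2.* **Step 1: a product representation.** For a $k$-block $B\subset B_n$, let $\Phi_B$ be the common value on $B$ of the terms of index at least $k$ in (1.4). Thus $\varphi_x=\Phi_{\{x\}}$. If $B'$ is the parent of $B$, then $\Phi_B=\Phi_{B'}+\sigma^k\zeta_B$.

Call $B$ a *station* if $k<n$ and $m$ divides $k$. We attach an independent variable to each block and construct the $\Phi_B$ from the top down.

- The variable of $B_n$ is $\Phi_{B_n}$ itself.
- The variable of any other block which is not a station is $\zeta_B$.
- The variable of a station is a pair $(\varrho_B,\vartheta_B)$. Here $\varrho_B$ has density $\sqrt{2/\pi}\,r^2e^{-r^2/2}$ on $(0,\infty)$, and $\vartheta_B$ is independent and uniform on $[0,1]$. We let $\Phi_B$ be the point of the lattice $2\sigma^k\varrho_B(\mathbb Z+\vartheta_B)$ nearest to $\Phi_{B'}$.

The last rule is the multishift coupling of [24]. It is nondecreasing in $\Phi_{B'}$. For a station, put $\zeta_B=\sigma^{-k}(\Phi_B-\Phi_{B'})$. Whatever the value of $\Phi_{B'}$, the pair $(\varrho_B,\zeta_B)$ has density

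$$(2\pi)^{-1/2}\,re^{-r^2/2}\,1\{|z|<r\}.$$

Hence these pairs are i.i.d. and independent of the variables of the other blocks, and $\zeta_B$ is standard Gaussian. So the field has the correct law. Moreover,

$$\mathbb P(\varrho_B-|\zeta_B|\le t\mid\zeta_B)\le|\zeta_B|t+t^2/2.\tag{5.3}$$

The remaining variables are the Poisson processes of bonds, one for each pair and level, and independent colors: each vertex is *green* with probability $1/v$.

Let $Y$ be the indicator that $\mathcal K_n$ contains a green vertex. By (3.7), for a suitable $C_3$,

$$\mathbb EY\le\mathbb E[1\wedge|\mathcal K_n|/v]\le F+\Omega^{C_3}v^{-s}.\tag{5.4}$$

Also $\mathbb E[XY]\ge(1-e^{-1})F$. Our hypothesis therefore gives $\mathrm{Cov}(X,Y)\ge F/3$.

**Step 2: the algorithm.** To *evaluate* a station $B$ of level $k$, proceed as follows. If $k+m\ge n$, read the variables of $B$ and of all its ancestors, which determine $\Phi_B$.

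Otherwise, let $B^+$ be the station of level $k+m$ containing $B$. Read the variables of $B$ and of the blocks strictly between $B$ and $B^+$. If the resulting $\Phi_B$ is the same for every hypothetical value $\Phi_{B^+}\in[-n\sigma^{k+m},n\sigma^{k+m}]$, return it. If not, evaluate $B^+$ and use the result.

The algorithm reads all colors and then explores the $n$-clusters of all green vertices. At each vertex $x$ reached, it evaluates $\{x\}$, reads the bonds at $x$, and evaluates their other endpoints.

W.o.p. the event

$$G=\{|\Phi_B|\le n\sigma^k\text{ for all }k\le n\text{ and all }k\text{-blocks }B\subset B_n\}$$

occurs. On $G$, all evaluations are correct and the algorithm computes $Y$. The set of evaluated vertices is then $\mathcal R=\bigcup\overline K$, the union being over the $n$-clusters which contain a green vertex.

**Step 3: revealments.** Call a station $B$ *marked* if $\varrho_B-|\zeta_B|\le2n\sigma^m$. The distance from $\Phi_{B'}$ to the nearest discontinuity of the rounding map is $\sigma^k(\varrho_B-|\zeta_B|)$. So, on $G$, the evaluation of $B$ calls that of $B^+$ only if $B$ is marked.

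Condition on all the $\zeta_B$, on $\Phi_{B_n}$, on the bonds and on the colors. These determine $G$ and $\mathcal R$. On $G$ we have $|\zeta_B|\le2n$. By (5.3), the stations are then marked independently, each with probability at most $6n^2\sigma^m$.

A station $B$ of level $k$ is evaluated only if, for some $x\in\mathcal R\cap B$, all stations of level below $k$ containing $x$ are marked. Consider a block of level $k'\le k$ in $B$. The probability that all stations of level below $k$ containing this block are marked is at most

$$(6n^2\sigma^m)^{k/m-\lceil k'/m\rceil}\lesssim\sigma^{k-k'}.$$

Sum this over an optimal cover of $\mathcal R\cap B$. On $G$, the conditional probability that $B$ is evaluated is thus

$$\lesssim\sigma^k\,\mathcal H_k(\mathcal R\cap B).\tag{5.5}$$

Suppose that $\mu^k\le v$, so that $v^{s-1}\le\kappa^{-k}$. A cluster $K$ contains a green vertex with probability at most $1\wedge|K|/v$. Proposition 4.1 and translation invariance, followed by (3.7), give

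$$\begin{aligned}N^{-n}\,\mathbb E\mathcal H_k(\mathcal R)&\lesssim\mathbb E\Big[\Big(1\wedge\frac{|\mathcal K_n|}v\Big)\big(|\mathcal K_n|^{s-1}+\kappa^{-k}\big)\Big]+e^{-cn^2}\\ &\lesssim(v^{s-1}+\kappa^{-k})(F+v^{-s})\lesssim\kappa^{-k}(F+v^{-s}).\end{aligned}$$

Now $\mathcal H_k(\mathcal R)$ is the sum of $\mathcal H_k(\mathcal R\cap B)$ over the $N^{n-k}$ blocks of level $k$, and these terms have equal means. Since $\sigma N/\kappa=\sigma^{-1}$, (5.5) shows that $B$ is evaluated with probability $\lesssim\sigma^{-k}(F+v^{-s})$. If $\mu^k>v$ the same bound is trivial, because $\sigma^{-k}v^{-s}>1$.

The variable of a block which is not a station is read only when one of at most $N^m$ stations inside it, of the nearest lower station level, is evaluated. Therefore

$$\delta_B\lesssim\sigma^{-k}(F+v^{-s})\qquad\text{for every $k$-block }B.\tag{5.6}$$

On $G$, a bond variable is read only if one of its endpoints lies in a cluster with a green vertex. By (5.4), its revealment is $\lesssim F+v^{-s}$.

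**Step 4: influences of blocks.** Let $B$ be a $k$-block. Given the variables of its ancestors, resampling the variable of $B$ replaces $\Phi_B$ by an independent copy $\Phi_B'$. Both are Gaussian, with standard deviation at most $C\sigma^k$; call their conditional density $p$.

For fixed values of all other variables, $X$ is nondecreasing in $\Phi_B$. Let $h(\Phi_B)$ be its average over the variables of the blocks strictly inside $B$. By monotonicity, the conditional probability that $X$ changes equals

$$\mathbb E|h(\Phi_B)-h(\Phi_B')|=2\int\mathbb P(\Phi_B<t)\mathbb P(\Phi_B>t)\,dh(t)\le C\sigma^k\int p(t)\,dh(t).$$

Adding a constant to $\Phi_B$ has the same effect in law as adding it to $\varphi$ on $B$. So the last integral has mean $\sum_{x\in B}I_x$. Thus $\mathrm{Inf}_B\le C\sigma^k\sum_{x\in B}I_x$. By (5.6), and since there are $n+1$ levels,

$$\sum_B\delta_B\,\mathrm{Inf}_B\lesssim(F+v^{-s})|F'|.\tag{5.7}$$

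**Step 5: influences of bonds.** Let $P_x$ be the event that $X=1$, but that $X$ becomes $0$ when $w_x$ is set to $0$. The influence of a bond variable is at most twice the probability that $X=1$ and that deleting its bonds makes $X=0$. On this event the variable contains a bond, and $P_x$ occurs for both endpoints $x$.

W.o.p. each vertex is touched by at most $n^5$ bonds. The total influence of the bond variables is therefore at most

$$2n^5\sum_x\mathbb P(P_x)+Ce^{-cn^2}.$$

Fix $x$ and let $Z=\sum_{i\le m}\sigma^i\zeta_{B_i(x)}$. Write $\varphi=\varphi'+Z\psi$, with $\varphi'$ independent of $Z$. The deterministic function $\psi$ takes values in $[0,1]$, is supported in $B_m(x)$, and satisfies $\psi(x)=1$. The variance of $\varphi'_x$ is at most $C\sigma^{2m}$, so $\varphi'_x\le1$ w.o.p.

Given $\varphi'$ and the bonds, $X=1\{Z>z\}$ almost surely, for some threshold $z$. If $P_x$ occurs, then lowering $Z$ below $a-\varphi'_x$ sets $w_x$ to $0$ and raises no other weight. It thus makes $X=0$, and so $z\ge a-\varphi'_x$.

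For $z\ge a_0-1$, the tail $\mathbb P(Z>z)$ is at most $C$ times the density of $Z$ at $z$. The mean of this density is $\sum_y\psi(y)I_y$. Hence

$$\mathbb P(P_x)\le C\sum_{y\in B_m(x)}I_y+Ce^{-cn^2}.$$

Summing over $x$, the total influence of the bond variables is $\lesssim|F'|+e^{-cn^2}$.

The colors have no influence on $X$, and the output of the algorithm differs from $Y$ only outside $G$. Combining (5.2), Step 1, (5.7) and the bounds for bond variables yields (5.1). ∎

## 6. Critical and near-critical exponents

Write $T_v(a)=\mathbb P(|\mathcal K^a|\ge v)$. Given $v$, we apply Section 5 with $n=\lceil A\log v\rceil$ for a large constant $A$. Then $\Omega=v^{o(1)}$ and $v\le\mu^n$. By (2.3), $0\le T_v-F\le v^{-A'}$, where $A'$ can be made as large as we wish by increasing $A$. Below, $\eta>0$ is small and arbitrary.

*Proof of $a_*<\infty$ and of the lower bound in (1.8).* We claim that for large $v$ and all $a\ge a_0+1$,

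$$\theta(a)\ge1/v\quad\Longrightarrow\quad\theta(a-v^{-s+2\eta})\ge v^{-s+\eta}.\tag{6.1}$$

The assumption gives $F\ge1/(2v)$ on $[a-v^{-s+2\eta},a]$. If $F\le2v^{-s+\eta}$ held on this whole interval, (5.1) would give $|F'|/F\ge v^{s-\eta-o(1)}$ there. Integrating would contradict $F\le1$. So $F(a-v^{-s+2\eta})>2v^{-s+\eta}$, and (6.1) follows from (3.8).

Now let $a\ge a_0+2$ satisfy $\theta(a)>0$, and put $v_i=v^{2^i}$. Since $s\le\frac12$, we have $v_{i+1}^{-s+\eta}\ge1/v_i$. Start from an $i$ with $\theta(a)\ge1/v_i$ and apply (6.1) successively with $v_i,v_{i-1},\dots,v_0$. For all large $v$, uniformly in $a$, this gives

$$\theta(a-2v^{-s+2\eta})\ge v^{-s+\eta}.$$

As $\theta(a)\le\mathbb P(\varphi_0\ge a)\to0$ for $a\to\infty$, this forces $a_*<\infty$. Letting $a\uparrow a_*$, and recalling that $\eta$ is arbitrary, we obtain

$$\theta(a_*-\varepsilon)\ge\varepsilon^{1+o(1)}.\tag{6.2}$$ ∎

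*Proof of $\theta(a_*)=0$ and of the upper bounds in (1.6), (1.8) and (1.9).* For $a>a_*$ all clusters are finite, so (3.8) bounds $T_v(a)$. The event $\{|\mathcal K^{a_*}|\ge v\}$ is witnessed by finitely many open bonds. Since $f$ has only countably many discontinuities, these bonds almost surely stay open at slightly higher levels. Letting $a\downarrow a_*$ gives

$$T_v(a_*)\le v^{-s+o(1)}.\tag{6.3}$$

In particular $\theta(a_*)=0$. With $v=\varepsilon^{-1/s}$, Proposition 5.1 gives

$$\theta(a_*-\varepsilon)\le F(a_*)+\Omega^C\varepsilon+v^{-1}\le\varepsilon^{1-o(1)}.$$

For $a\ge a_*$, (5.1) and (6.3) show that $|F'|/F\ge v^{s-o(1)}$ as long as $F\ge2Ce^{-cn^2}$. Integrating, we find that for every $\eta$ and $A'$, and all large $v$,

$$T_v(a_*+v^{-s+\eta})\le v^{-A'}.\tag{6.4}$$

To bound $\sum_vv^{p-1}T_v(a_*+\varepsilon)$, use (6.3) for $v\le\varepsilon^{-1/(s-\eta)}$ and (6.4) for larger $v$. This gives $\mathbb E|\mathcal K^{a_*+\varepsilon}|^p\le\varepsilon^{1-p/s-o(1)}$, and $1/s=2\alpha/\nu-1$. ∎

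In the remaining proofs $k$ is large and $n=Ak$ for a large integer $A$. By (3.6), $u_k=\mu^{k-o(k)}$.

*Proof of the lower bounds in (1.6), (1.7) and (1.9).* Let $p_k(a)=\mathbb P(w(\mathcal K_k^a)\ge u_k)$. By (2.5), Proposition 3.1 and Lemma 3.2, w.o.p. every $n$-cluster $K$ with $|K|\ge\mu^k$ satisfies

$$|K|\le10n^7\sum_{D\subset K:\ w(D)\ge u_k}|D|,$$

where $D$ ranges over $k$-clusters. Sum over $K$, take expectations and use (2.3). For $A$ large, this gives $\theta(a)\le10n^7p_k(a)+\sigma^{2k}$.

By (6.2), we get $p_k(a_*-\sigma^k)\ge\sigma^{k+o(k)}$. By (2.4),

$$p_k(a)\ge\sigma^{k+o(k)}\qquad\text{for all }a_0\le a\le a_*+\sigma^k.\tag{6.5}$$

A cluster of weight at least $u_k$ has at least $u_k/n^2=\mu^{k-o(k)}$ vertices. So (6.5) gives the lower bound in (1.6). Choosing $k$ maximal with $\sigma^k\ge\varepsilon$, it also gives the lower bound in (1.9).

Let $d(0,x)=L^{k+1}$. By the Harris inequality for the variables $\zeta_B$ and the bonds, the $k$-clusters of $0$ and $x$ both have weight at least $u_k$ with probability at least $p_k(a_*)^2$. They are then joined by an open bond of level $k+1$ with probability at least $1-e^{-J_{k+1}u_k^2}=L^{-o(k)}$. Hence $\tau_{a_*}(x)\ge\sigma^{2k+o(k)}=d(0,x)^{-\nu-o(1)}$. ∎

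*Proof of the upper bound in (1.7) and of (1.10).* By (2.3) with $v=\kappa^{n/2}$, and by (6.3),

$$\mathbb P(\mathcal K^a\ne\mathcal K_n)\le\kappa^{-cn}\qquad\text{for }a\ge a_*.\tag{6.6}$$

Condition on $\varphi$ and on the bonds of level at most $k$. Call a $k$-cluster *small* if it has at most $\mu^{(1-\eta)k}$ vertices. By Corollary 3.3, w.o.p.

$$\Lambda:=C_1n^4\mu^{-2k}\max_B\sum_{D\subset B,\ D\text{ small}}|D|^2\lesssim\kappa^{-\eta k},$$

where $B$ ranges over $k$-blocks. In particular $\Lambda=o(1)$.

A *chain* is a sequence of distinct $k$-clusters. Its *probability* is the conditional probability that consecutive members are joined by open bonds. By (2.2) and $w_x\le n^2$, for every $k$-cluster $D_0$ and every $t\ge0$,

$$\sum_{\text{chains }(D_0,\dots,D_t),\ D_1,\dots,D_t\text{ small}}(\text{probability of the chain})\cdot|D_t|\le\Lambda^t|D_0|.\tag{6.7}$$

Take first $a=a_*$, and let $S$ be the union of the $k$-clusters which are not small. By (6.4) at level $a_*+\sigma^k$ and by (2.4), the probability that some $k$-cluster in $B_n$ has more than $\mu^{(1+\eta)k}$ vertices decays faster than any power of $L^{-k}$. Outside an event of such probability, Corollary 3.3 shows that $S$ has at most $b=\mu^kL^{C\eta k}$ vertices in each $k$-block.

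Let $g(x)$ be the total probability of the chains which start at the $k$-cluster of $x$ and end at their first visit to $S$. Thus $g=1$ on $S$. For $x$ in a small cluster $D$, (6.7) gives $g(x)\le2|D|\,C_1n^4\mu^{-2k}b$. Hence
$$\sum_{x\in B_k}g(x)\le b+2\Lambda b\le2b .$$

Suppose that $x,y\in B_k$ lie in the same $n$-cluster. Then either they are joined by a chain of small clusters, or they are joined to $S$ by two chains which use disjoint sets of bonds. The conditional expectation of the number of such pairs $(x,y)$ is thus at most

$$2\sum_{D\subset B_k,\ D\text{ small}}|D|^2+4b^2\le Cb^2.$$

By translation invariance and (6.6), with $A$ large,
$$\sum_{x\in B_k}\tau_{a_*}(x)\le CN^{-k}b^2=C\kappa^kL^{2C\eta k}.$$
As $\eta$ is arbitrary,

$$\sum_{x\in B_k}\tau_{a_*}(x)\le\kappa^{k+o(k)}.\tag{6.8}$$

By symmetry, $\tau_{a_*}(x)$ depends only on $d(0,x)$. Since $\kappa/N=L^{-\nu}$, this completes the proof of (1.7).

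Now let $a=a_*+\varepsilon$. By (1.9), $\mathbb E|\mathcal K^a|=\varepsilon^{-(1-s)/s+o(1)}$. If $L^k=\xi(a)$, then (6.8) and monotonicity give $\kappa^{k+o(k)}\ge\frac12\mathbb E|\mathcal K^a|$. Since $\kappa=\sigma^{-(1-s)/s}$, this says that $\xi(a)\ge\varepsilon^{-2/\nu+o(1)}$.

Conversely, let $k$ be minimal with $\sigma^{(1-2\eta)k}\le\varepsilon$. By (6.4), all $k$-clusters in $B_n$ are small, except with a probability which decays faster than any power of $L^{-k}$. So (6.7) gives

$$\mathbb E|\mathcal K_n|\le(1+o(1))\,\mathbb E|\mathcal K_k|+o(1).$$

By (6.6), (1.9) with $p=2$ and the Cauchy–Schwarz inequality, $\mathbb E|\mathcal K^a|-\mathbb E|\mathcal K_n|=o(1)$ if $A$ is large. Since $\mathcal K_k\subset\mathcal K^a\cap B_k$, it follows that for small $\varepsilon$,

$$\xi(a)\le L^k\le C\varepsilon^{-2/(\nu(1-2\eta))}.$$

This proves (1.10), and completes the proofs of Theorems 1.1 and 1.2. ∎

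**Remark 6.1.** We justify the assertion about $a_*>-\infty$ made in Section 1. If $f(t_0)=c_0>0$, the model dominates the one with $f=c_01_{[t_0,\infty)}$. In the latter, let $m_kN^k$ be the expected size of the largest component of $B_k$ for the open bonds of level at most $k$.

Consider the largest components of the $N$ children of $B_{k+1}$. Those with at least $k\mu^k$ vertices all merge at level $k+1$, except with probability $N^2e^{-ck^2}$. Hence, for large $k$,

$$m_{k+1}\ge m_k-k\sigma^k-N^2e^{-ck^2}.$$

Choose $k_0$ such that these losses, for $k\ge k_0$, sum to at most $\frac14$. This choice remains valid when $c_0$ or $J$ is increased. If $c_0^2J$ and $-a$ are large enough, then $m_{k_0}\ge\frac12$. So $m_k\ge\frac14$ for all $k\ge k_0$, which implies $\theta(a)\ge\frac14$.

**Remark 6.2.** The hierarchical structure is used in two places. In Sections 3 and 4, $k$-clusters are confined to $k$-blocks, and bonds of every scale are present. On $\mathbb Z^d$ with nearest-neighbor edges, one would instead have to rule out long thin clusters by other means. In Section 5, the coarse part of the field is constant on blocks, which makes the multishift coupling exact and monotone. We do not know how to remove the first of these ingredients.
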